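\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\va}{{\boldsymbol a}}
\newcommand{\vb}{{\boldsymbol b}}
\newcommand{\vd}{{\boldsymbol d}}
\newcommand{\ve}{{\boldsymbol e}}
\newcommand{\vg}{{\boldsymbol g}}
\newcommand{\vj}{{\boldsymbol j}}
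\newcommand{\vk}{{\boldsymbol k}}
\newcommand{\vl}{{\boldsymbol\ell}}
\newcommand{\vm}{{\boldsymbol m}}
\newcommand{\vp}{{\boldsymbol p}}
\newcommand{\vr}{{\boldsymbol r}}
\newcommand{\vs}{{\boldsymbol s}}
\newcommand{\vu}{{\boldsymbol u}}
\newcommand{\vx}{{\boldsymbol x}}
\newcommand{\vy}{{\boldsymbol y}}
\newcommand{\vA}{{\boldsymbol A}}
\newcommand{\vD}{{\boldsymbol D}}
\newcommand{\vT}{{\boldsymbol T}}
\newcommand{\valpha}{{\boldsymbol\alpha}}
\newcommand{\vbeta}{{\boldsymbol\beta}}
\newcommand{\vdelta}{{\boldsymbol\delta}}
\newcommand{\vlambda}{{\boldsymbol\lambda}}
\newcommand{\vmu}{{\boldsymbol\mu}}
\newcommand{\vth}{{\boldsymbol\vartheta}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\hf}{\hat f}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\title{Sharp bounds for diagonals of D-finite power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

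\begin{document}
\maketitle

\begin{abstract}
By a theorem of Lipshitz, the diagonal of a D-finite power series in $n$ variables
satisfies a linear differential equation.
For a series given by one equation of order $r$ and degree $d$ in each variable,
Chen, Chyzak, Ma, and Zhu bounded the order and the degree of such an equation by
$r^nd^{n-1}$ and $r^nd^n$, up to factors of about $2^nn^{2n}$.
We replace these factors by quadratic ones: with $\delta=\max(d+1,8)$, there is an
equation of order at most $4n^2r^n\delta^{n-1}$ and degree at most
$(8\delta+4n^2)r^n\delta^{n-1}$.
We also prove that the minimal order never exceeds $nr^n(d+1)^{n-1}$, and we exhibit,
for all $d\ge2$, series for which it is at least $nr^n(1+d+\dots+d^{n-1})$.
This determines the largest minimal order exactly in two variables, and up to a factor
$(1+1/d)^{n-1}$ in general.
\end{abstract}

\section{Introduction}\label{sec:intro}

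Many generating functions of combinatorics and many periods of algebraic geometry are
obtained from a multivariate power series by keeping only the terms whose exponents are
all equal~\cite{Christol15,PWM}. The result is called the \emph{diagonal} of the series.
A convenient setting for this operation is that of \emph{D-finite} series, which satisfy a
linear differential equation with polynomial coefficients with respect to each
variable~\cite{Stanley,Lipshitz89}.
Lipshitz~\cite{Lipshitz88} proved that their diagonals are again D-finite.
An earlier argument of Gessel~\cite{Gessel} for rational series contained a gap, which was
filled by Chen, Chyzak, Ma, and Zhu~\cite{CCMZ}.

We study how large the equation of the diagonal has to be.
In this introduction, suppose that the series has $n$ variables and that its $n$ equations
have order $r$ and degree $d$.
To our knowledge, the best general bounds are those of~\cite[Section~4.2]{CCMZ}: the
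diagonal has a non-zero annihilator $P$ with
\begin{equation}\label{eq:old}
\ord(P)\le \frac{(2D+1)^n}{D}\,r^n,\qquad \deg(P)\le(2D+1)^nr^n,
\qquad\text{where } D=n(2+nd).
\end{equation}
For large $d$, these numbers are about $2^nn^{2n-2}r^nd^{n-1}$ and $2^nn^{2n}r^nd^n$.

Our first result (Theorem~\ref{thm:main}) removes the super-exponential factors.
With $\delta=\max(d+1,8)$, it gives a non-zero annihilator with
\begin{equation}\label{eq:new}
\ord(P)\le 4n^2\,r^n\delta^{n-1},\qquad \deg(P)\le(8\delta+4n^2)\,r^n\delta^{n-1}.
\end{equation}
For $d\ge7$, both bounds are smaller than those of~\eqref{eq:old} for every $n\ge2$.
For smaller $d$ this holds once $n$ is large enough, while \eqref{eq:old} can be better when
both $n$ and $d$ are very small.

Our other two results concern the minimal order.
Let $\rho(n,r,d)$ be its largest value over all input series.
Theorems~\ref{thm:order} and~\ref{thm:lower} give
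\begin{equation}\label{eq:sharp}
n\,r^n(1+d+\dots+d^{n-1})\ \le\ \rho(n,r,d)\ \le\ n\,r^n(d+1)^{n-1},
\end{equation}
the lower bound being proved for $d\ge2$ and the upper bound for all $d$.
Hence $\rho(2,r,d)=2r^2(d+1)$ for $d\ge2$, and $\rho(n,r,d)\sim nr^nd^{n-1}$ when
$d/n\to\infty$, uniformly in $r$.
For instance, if $n=5$ and $d=10$, then \eqref{eq:old} bounds the order by about
$1.5\cdot10^{11}\,r^5$, and the true worst case lies between $55555\,r^5$ and $73205\,r^5$.
Theorem~\ref{thm:lower} also shows that degree $r^nd^n$ can be necessary.
So both bounds in~\eqref{eq:new} are optimal up to a factor $O(n)$ when $d\ge\max(n,7)$.
We do not know whether this last factor can be removed.

Several neighbouring problems have been studied quantitatively.
For rational series, single-exponential bounds are due to Bostan, Lairez, and
Salvy~\cite{BLS} and to Bostan, Carayol, Koechlin, and Nicaud~\cite{BCKN}.
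Kauers~\cite{Kauers} and Gaillard~\cite{Gaillard} obtained precise bounds for closure
properties in one variable, and the latter also treats integrals of bivariate rational
functions.
In positive characteristic, Adamczewski, Bostan, and Caruso~\cite{ABC} bound the algebraic
degree of diagonals of algebraic series.
None of these works covers diagonals of general multivariate D-finite series.

Like those of~\cite{Gessel,Lipshitz88,CCMZ}, our upper bounds come from counting dimensions.
As in Gessel's approach, we use differences of Euler operators and no change of variables,
but we treat all variables in one step.
Two further tools are borrowed: multiplication by symbolic powers of polynomials, due to
Bernstein~\cite{Bernstein}, and the use of Euler operators as scalars, which is the algebraic
Mellin transform of Loeser and Sabbah~\cite{LS}.
For products of powers of polynomials, the dimension of this transform is known to be an
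Euler characteristic, up to sign~\cite{BBKP,AFST}.
It counts critical points, for which B\'ezout-type bounds are available~\cite{CHKS}.
The main new ingredient here is a B\'ezout-type inequality that holds for an arbitrary
D-finite system and in explicit finite degree
(Proposition~\ref{prop:dim} and Lemma~\ref{lem:elim}).

Section~\ref{sec:prelim} fixes the notation and proves two reduction lemmas.
Section~\ref{sec:dim} discards the factors of the leading coefficients that cause no poles.
The bounds~\eqref{eq:new} are proved in Section~\ref{sec:main}, and the upper and lower
bounds of~\eqref{eq:sharp} in Sections~\ref{sec:order} and~\ref{sec:lower}.

\section{Differential systems and diagonals}\label{sec:prelim}

We fix a field $K$ of characteristic zero and variables $\vx=x_1,\dots,x_n$, with $n\ge2$.
We write $D_i=\partial/\partial x_i$ and $\theta_i=x_iD_i$, and $K[\vx]_{\le m}$ is the space of
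polynomials of total degree at most $m$.
Bold letters denote tuples, with the usual conventions for $\vx^\vb$, $\vD^\vb$, $\vb!$,
and $|\vb|=b_1+\dots+b_n$.
Tuples are compared componentwise, $\ve_i$ is the $i$th unit vector, and $\one=(1,\dots,1)$.
We write $y^{\underline k}=y(y-1)\cdots(y-k+1)$.
The \emph{rank} of a subset of a module over a domain is the dimension of its span after
extension of scalars to the fraction field.

\begin{definition}\label{def:system}
A non-zero series $f=\sum_\va f_\va\vx^\va\in K[[\vx]]$ is \emph{D-finite} if it is annihilated
by operators
\[
L_i=\sum_{j=0}^{r_i}\ell_{i,j}D_i^j\quad(1\le i\le n),\qquad
\ell_{i,j}\in K[\vx]_{\le d_i},\qquad \ell_i:=\ell_{i,r_i}\ne0 .
\]
Note that $r_i\ge1$. We set $R=r_1\cdots r_n$ and $B=\prod_i\{0,\dots,r_i-1\}$.
The (complete) \emph{diagonal} of $f$ is $\Delta(f)=\sum_m f_{m\one}t^m\in K[[t]]$.
\end{definition}

The series $f$ and the operators $L_i$ are fixed until the end of Section~\ref{sec:order}.
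When it multiplies an object in $n$ variables, $t$ stands for $x_1\cdots x_n$.
The \emph{order} and \emph{degree} of $P\in K[t]\langle D_t\rangle$ are its degrees in $D_t$ and
in $t$. With $\theta_t=tD_t$, we say that $P$ has \emph{size} $(N,A)$ if
\[
P=\sum_{j=0}^N\sum_{k=0}^Ac_{j,k}\,\theta_t^j\,t^k,\qquad c_{j,k}\in K .
\]
Such an operator has order at most $N$ and degree at most $A+N$.
On coefficients, it acts as a recurrence of order at most $A$.

We shall compute in the left module
\[
M=K(\vx)\langle\vD\rangle\Big/\sum_iK(\vx)\langle\vD\rangle L_i ,
\]
and we denote the class of $1$ by $\hf$.
An operator with polynomial coefficients that annihilates $\hf$ also annihilates $f$.
The $\vD^\vbeta\hf$ with $\vbeta\in B$ span $M$ over $K(\vx)$, so that
$R':=\dim_{K(\vx)}M\le R$. Put
\[
E_m=\sum_{\vbeta\in B}K[\vx]_{\le m}\,\vD^\vbeta\hf .
\]

The reduction used in~\cite{Lipshitz88,CCMZ} expresses $\vD^\vb\hf$ with the denominator
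$\operatorname{lcm}(\ell_1,\dots,\ell_n)^{|\vb|}$.
By choosing the order of the reduction steps, we can make the exponent of $\ell_i$ depend on
$b_i$ only.

\begin{lemma}\label{lem:reduce}
For all $\vb\in\bN^n$, we have
$\vl^{\,\vb+|\vr|\one}\,\vD^\vb\hf\in E_{\vb\cdot\vd+|\vr||\vd|}$.
\end{lemma}

\begin{proof}
Call $i$ \emph{active} for $\vb$ if $b_i\ge r_i$.
In that case, expanding $\vD^{\vb-r_i\ve_i}L_i\hf=0$ by Leibniz's rule gives
\begin{equation}\label{eq:step}
\ell_i\vD^\vb\hf\in\sum_{\vb'\le\vb,\ \vb'\ne\vb}K[\vx]_{\le d_i}\,\vD^{\vb'}\hf .
\end{equation}
Let $w(\vb)=\sum_j\min(b_j,r_j)-1$, which is non-negative if $\vb\notin B$.
Call $(\vk,\vb)\in\bN^n\times\bN^n$ \emph{good} if either $\vb\in B$, or
$\vk\ge\vb+w(\vb)\one+\ve_i$ for some active $i$.
The pair $(\vb+|\vr|\one,\vb)$ is good.
So it suffices to prove, by induction on $|\vb|$, that
$\vl^\vk\vD^\vb\hf\in E_{\vk\cdot\vd}$ for all good pairs.

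This is clear if $\vb\in B$.
Otherwise, take $i$ as in the definition and let $\vk'=\vk-\ve_i\ge\vb+w(\vb)\one$.
By~\eqref{eq:step}, we only need $(\vk',\vb')$ to be good for each $\vb'\notin B$ in the sum.
Choose $j$ with $b'_j<b_j$.
If $j$ is active for $\vb'$, we are done because $\vk'\ge\vb'+w(\vb')\one+\ve_j$.
If it is not, then $w(\vb')<w(\vb)$.
Hence $\vk'\ge\vb'+w(\vb')\one+\one$, and any index active for $\vb'$ will do.
\end{proof}

\begin{lemma}\label{lem:relations}
The space of $K(\vx)$-linear relations between the $\vD^\vbeta\hf$, $\vbeta\in B$, has a basis
whose entries lie in $K[\vx]_{\le2R|\vd|}$.
\end{lemma}

\begin{proof}
Let $(\epsilon_\vbeta)$ be the standard basis of $K(\vx)^B$, and map $\epsilon_\vbeta$ to
$\vD^\vbeta\hf$.
We lift $D_i$ to an additive operator $\nabla_i$ on $K(\vx)^B$ that satisfies Leibniz's rule.
If $\beta_i<r_i-1$, set $\nabla_i\epsilon_\vbeta=\epsilon_{\vbeta+\ve_i}$.
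If $\beta_i=r_i-1$, let $\nabla_i\epsilon_\vbeta$ be the coefficient vector of the operator
\[
-\vD^{\vbeta-\beta_i\ve_i}\sum_{j<r_i}\frac{\ell_{i,j}}{\ell_i}D_i^j .
\]
The commutators $[\nabla_i,\nabla_j]$ are $K(\vx)$-linear.
Let $\cR_0$ be the sum of their images, and let $\cR_{k+1}=\cR_k+\sum_i\nabla_i\cR_k$.
These subspaces consist of relations, and they are stationary from $k=R-1$ on.
The $\nabla_i$ commute on $K(\vx)^B/\cR_{R-1}$ and make it a
$K(\vx)\langle\vD\rangle$-module.
In it, $\epsilon_{\boldsymbol0}$ is annihilated by the $L_i$ and
$\vD^\vbeta\epsilon_{\boldsymbol0}=\epsilon_\vbeta$.
This module is therefore $M$, and $\cR_{R-1}$ is the space of all relations.

Let $C=\ell_1\cdots\ell_n$ and $\cA_m=C^{-m}K[\vx]_{\le m|\vd|}$ for $m\ge0$.
These spaces increase with $m$, and we have $\cA_m\cA_{m'}\subseteq\cA_{m+m'}$,
$D_i(\cA_m)\subseteq\cA_{m+1}$, and $\ell_{i,j}/\ell_i\in\cA_1$.
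As $|\vbeta|\le R-1$ on $B$, we may define
$\cL_m=\bigoplus_\vbeta\cA_{m-|\vbeta|}\,\epsilon_\vbeta$ for $m\ge R-1$.
The formulas for $\nabla_i$ show that $\nabla_i\cL_m\subseteq\cL_{m+1}$.
Since $\epsilon_\vbeta\in\cL_{R-1}$, the space $\cR_k$ is spanned by elements of $\cL_{R+1+k}$.
So $\cR_{R-1}$ has a basis in $\cL_{2R}$, which we multiply by $C^{2R}$.
\end{proof}

\section{Essential denominators and a dimension estimate}\label{sec:dim}

\begin{definition}
An irreducible polynomial $\pi\in K[\vx]$ is \emph{essential} if it divides $\ell_j$ for every
$j$ such that $D_j(\pi)\ne0$. Otherwise it is \emph{inessential}.
\end{definition}

Up to scalars there are finitely many essential polynomials, and we fix a set $\Pi$ of
representatives.
Write $\ell_i=g_ip_i$, where $g_i$ is a product of elements of $\Pi$ and all irreducible factors
of $p_i$ are inessential. By definition,
\begin{equation}\label{eq:log}
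g_i\,\theta_i(\pi)/\pi\in K[\vx]_{\le d_i}\qquad(\pi\in\Pi,\ 1\le i\le n).
\end{equation}
Given integers $\delta_i\ge d_i+1$, we define, for $a\in\bZ$,
\[
X_a=\sum_{\vb\in\bN^n,\ \vb\cdot\vdelta\le a}
K[\vx]_{\le a-\vb\cdot\vdelta}\;\vx^\vb\vg^\vb\vD^\vb\hf\ \subseteq\ M .
\]
The denominators $p_i$ have not been cleared in this definition.
The purpose of this section is to show that they do not increase the dimension.

\begin{proposition}\label{prop:dim}
If $a\ge2n\,8^{n-1}R|\vd|$, then
$\displaystyle\dim_KX_a\le R\binom{a+|\vr||\vd|+n}{n}$.
\end{proposition}

For an irreducible $\pi$, let $\cO_\pi$ be the localization of $K[\vx]$ at $(\pi)$, and let
$\cE_\pi=\sum_{\vbeta\in B}\cO_\pi\vD^\vbeta\hf$.
The next proof is the classical argument that a coherent module with a connection has no
torsion.

\begin{lemma}\label{lem:inessential}
If $\pi$ is inessential, then $\cE_\pi$ is stable under $D_1,\dots,D_n$.
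In particular, it contains every $X_a$.
\end{lemma}

\begin{proof}
Choose $j$ such that $D_j(\pi)\ne0$ and $\pi\nmid\ell_j$.
Both $D_j(\pi)$ and $\ell_j$ are units in $\cO_\pi$.
The formula for $\nabla_j$ in the proof of Lemma~\ref{lem:relations} shows that $\cE_\pi$ is
stable under $D_j$.
So, for any $i$, the finitely generated $\cO_\pi$-module $\cE'=\cE_\pi+D_i\cE_\pi$ is stable
under $D_j$ too.
As $\cE_\pi$ spans $M$, there is a least $u\ge0$ with $\pi^u\cE'\subseteq\cE_\pi$.
If $u\ge1$, then
\[
u\,\pi^{u-1}D_j(\pi)\,v=D_j(\pi^uv)-\pi^uD_jv\in\cE_\pi\qquad\text{for all }v\in\cE',
\]
which contradicts minimality. Hence $\cE'=\cE_\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
Put $a'=a+|\vr||\vd|$ and $\gamma=2R|\vd|$.
Each $\cE_\pi$ is free of rank $R'$ over $\cO_\pi$.
By Nakayama's lemma, $R'$ generic $K$-linear combinations of the $\vD^\vbeta\hf$, $\vbeta\in B$,
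form a basis of it.
Since $K$ is infinite, we can fix such combinations $v_1,\dots,v_{R'}$ that form a basis of $M$,
and a basis of $\cE_\pi$ for every irreducible factor $\pi$ of $p_1\cdots p_n$.
Let $E'_m=\bigoplus_jK[\vx]_{\le m}v_j\subseteq E_m$.
Lemma~\ref{lem:relations} gives
$\dim E_m\le R\dim K[\vx]_{\le m}-(R-R')\dim K[\vx]_{\le m-\gamma}$, whence
\begin{equation}\label{eq:excess}
\dim E_m/E'_m\le(R-R')\,\gamma\binom{m+n-1}{n-1}.
\end{equation}

Let $h_i=\lfloor a/(n\delta_i)\rfloor+1$.
Partition $\bN^n$ into boxes according to the value of $\vu=(\lfloor b_i/h_i\rfloor)_i$.
The condition $\vb\cdot\vdelta\le a$ forces $|\vu|<n$, so at most
$\binom{2n-1}{n}\le4^{n-1}$ boxes contribute to $X_a$.
Fix one of them, with largest element $\vk$.
Let $V$ be its contribution to $X_a$, multiplied by $\vg^{|\vr|\one}$. Set
\[
q=\vp^{\vk+|\vr|\one},\qquad m=a'+\sum_i(h_i-1)\deg p_i .
\]
Then $m\le2a'$, and $m-\deg q\le a'$ because $k_i\ge h_i-1$.
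For $\vb$ in the box and $w\in K[\vx]_{\le a-\vb\cdot\vdelta}$, Lemma~\ref{lem:reduce} and the
inequalities $\delta_i\ge d_i+1$ give
\[
q\,\vg^{|\vr|\one}\,w\,\vx^\vb\vg^\vb\vD^\vb\hf
=w\,\vx^\vb\vp^{\vk-\vb}\,\vl^{\,\vb+|\vr|\one}\vD^\vb\hf\in E_m .
\]
Thus $qV\subseteq E_m$.

Suppose that $v\in V$ satisfies $qv\in E'_m$.
By Lemma~\ref{lem:inessential}, the coordinates of $v$ in the basis $(v_j)$ have no pole along
any factor of $q$.
They are therefore polynomials of degree at most $m-\deg q$, and $v\in E'_{a'}$.
So the image of $V$ in $M/E'_{a'}$ has dimension at most $\dim E_m/E'_m$.

Multiplication by $\vg^{|\vr|\one}$ is injective.
Summing over the boxes and using~\eqref{eq:excess}, we obtain
\begin{align*}
\dim X_a&\le R'\binom{a'+n}{n}+4^{n-1}(R-R')\,\gamma\binom{2a'+n-1}{n-1}\\
&\le\Bigl(R'+(R-R')\,\frac{8^{n-1}n\gamma}{a'+n}\Bigr)\binom{a'+n}{n}.
\end{align*}
The last fraction is at most $1$ by the assumption on $a$.
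\end{proof}

\section{Bounds for order and degree of the diagonal}\label{sec:main}

This section proves the following general form of~\eqref{eq:new}.

\begin{theorem}\label{thm:main}
Let $f$, $d_i$, and $R$ be as in Definition~\ref{def:system}. Put $\delta_i=\max(d_i+1,8)$ and
\[
N=4n^2R\,\frac{\delta_1\cdots\delta_n}{\min_i\delta_i},\qquad A=8R\,\delta_1\cdots\delta_n .
\]
Then $\Delta(f)$ has a non-zero annihilator $P$ of size $(N,A)$.
In particular, $\ord(P)\le N$ and $\deg(P)\le A+N$.
\end{theorem}

The three lemmas that prepare the proof hold for any integers $\delta_i\ge d_i+1$.

\subsection{Twisting by symbolic powers}

Let $z$ and $\vs=(s_\pi)_{\pi\in\Pi}$ be indeterminates, and set $\Bbbk=K(z,\vs)$ and
$\tM=\Bbbk\otimes_KM$. On $\tM$ we define the $\Bbbk$-linear operators
\[
\vartheta_i=\theta_i+zx_i+\sum_{\pi\in\Pi}s_\pi\frac{\theta_i(\pi)}{\pi}\quad(1\le i\le n),
\qquad T_i=\vartheta_i-\vartheta_n\quad(1\le i<n).
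\]
The $\vartheta_i$ are the Euler operators conjugated by
$e^{z(x_1+\dots+x_n)}\prod_\pi\pi^{s_\pi}$.
They commute with each other, $\vartheta_i$ commutes with $x_j$ for $j\ne i$, and
$\vartheta_ix_i=x_i(\vartheta_i+1)$. Hence the $T_i$ commute with $t$.

For $\pi\in\Pi$, let $S_\pi$ be the map that substitutes $s_\pi+1$ for $s_\pi$ and multiplies by
$\pi$. It is a bijection of $\tM$, semilinear with respect to an automorphism of $\Bbbk$, and it
commutes with all $x_j$ and $\vartheta_j$.
Let $S_i$ be the product of the $S_\pi$ over the factors of $g_i$, with multiplicities.
Then $S_iv=g_iv$ for $v\in M$.

\begin{lemma}\label{lem:stable}
We have $x_jX_a\subseteq X_{a+1}$, $g_iX_a\subseteq X_{a+\delta_i}$, and
$\vartheta_i(g_iX_a)\subseteq\Bbbk X_{a+\delta_i}$.
\end{lemma}

\begin{proof}
The first two inclusions are clear.
For $v=w\,\vx^\vb\vg^\vb\vD^\vb\hf$ with $w\in K[\vx]_{\le a-\vb\cdot\vdelta}$, we have
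\[
\theta_i(g_iv)=w\,\vx^{\vb+\ve_i}\vg^{\vb+\ve_i}\vD^{\vb+\ve_i}\hf
+\theta_i\bigl(w\,\vx^\vb\vg^{\vb+\ve_i}\bigr)\,\vD^\vb\hf .
\]
By~\eqref{eq:log}, the last term equals $w'\vx^\vb\vg^\vb\vD^\vb\hf$ for a polynomial $w'$ of
degree at most $\deg w+d_i$. So both terms lie in $X_{a+\delta_i}$.
Again by~\eqref{eq:log}, $(\vartheta_i-\theta_i)g_i$ is a polynomial over $\Bbbk$ of degree at most
$d_i+1$.
\end{proof}

\subsection{A B\'ezout-type inequality}

Let $\xi$ be a further indeterminate, and fix $\varepsilon\in\{0,1\}$.
The commuting operators $\sigma_i=\vartheta_i-\varepsilon\xi$ make $\tM[\xi]$ a module over the
polynomial ring $\Bbbk[\sigma_1,\dots,\sigma_n]$.
For $0\le j\le n$, let $\phi_j(a,m)$ be the rank of
\[
X_{a,m}=X_a+\xi X_a+\dots+\xi^mX_a
\]
over $\Bbbk[\sigma_1,\dots,\sigma_j]$.
It is non-decreasing in $a$ and $m$, and it is zero if $a<0$ or $m<0$.

\begin{lemma}\label{lem:elim}
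For $1\le j\le n$ and $a,m\ge0$,
\[
\sum_{\vu\in\bN^j}\phi_j\bigl(a-u_1\delta_1-\dots-u_j\delta_j,\ m-\varepsilon|\vu|\bigr)
\le(m+1)\dim_KX_a .
\]
\end{lemma}

\begin{proof}
Extend scalars from $\Bbbk[\sigma_1,\dots,\sigma_{j-1}]$ to its fraction field $F$.
Let $U$ and $U'$ be the $F$-spans of $X_{a,m}$ and of $g_jX_{a-\delta_j,m-\varepsilon}$.
Then $\dim U=\phi_{j-1}(a,m)$.
The map $S_j$, extended coefficientwise to $\tM[\xi]$, is a semilinear bijection that commutes with
the $\sigma_i$. So it preserves ranks, and $\dim U'=\phi_{j-1}(a-\delta_j,m-\varepsilon)$.

By Lemma~\ref{lem:stable}, $U'\subseteq U$ and $\sigma_jU'\subseteq U$.
Consider the surjection $F[y]\otimes_FU\to F[\sigma_j]\,U$ that sends $y$ to $\sigma_j$.
Its kernel contains $y\otimes v-1\otimes\sigma_jv$ for all $v\in U'$.
When $v$ runs through a basis of $U'$, these elements are independent over $F[y]$, as one sees from
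their leading coefficients in $y$. Hence $\phi_j(a,m)\le\dim U-\dim U'$, that is,
\[
\phi_j(a,m)+\phi_{j-1}(a-\delta_j,m-\varepsilon)\le\phi_{j-1}(a,m).
\]
Telescoping gives $\sum_{u\ge0}\phi_j(a-u\delta_j,m-\varepsilon u)\le\phi_{j-1}(a,m)$.
The lemma follows by induction on $j$, because $\phi_0(a,m)=(m+1)\dim_KX_a$.
\end{proof}

\subsection{Returning to the diagonal}

Setting the operators $\theta_i-\theta_n$ to zero in an annihilator of $f$ may leave the zero
operator. This is the known obstacle in Gessel's approach.
The exponential factor removes it, by making the coefficients depend polynomially on their indices.

\begin{lemma}\label{lem:diag}
If the elements $\vartheta_n^jt^k\hf$, for $0\le j\le N$ and $0\le k\le A$, are linearly dependent
over $\Bbbk[\vT]$, then $\Delta(f)$ has a non-zero annihilator of size $(N,A)$.
\end{lemma}

\begin{proof}
To \emph{specialize} a variable in a non-trivial relation with polynomial coefficients, we divide
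the coefficients by the largest common power of this variable and then set it to zero.
The result is again non-trivial. Each time we do this below, multiplication by the variable is
injective on the ambient module, so that the division is legitimate.

After clearing denominators, the given relation holds in $K[z,\vs]\otimes_KM$.
Specialize the $s_\pi$ one by one, replace $\hf$ by $f$, and multiply by $e^{z(x_1+\dots+x_n)}$.
For $G=e^{z(x_1+\dots+x_n)}f\in K[z][[\vx]]$, this gives
\begin{equation}\label{eq:relG}
\sum_{j,k}c_{j,k}(z,\theta_1-\theta_n,\dots,\theta_{n-1}-\theta_n)\,\theta_n^jt^kG=0 ,
\end{equation}
where the polynomials $c_{j,k}$ are not all zero. Define
\[
\Phi_k(\vy)=\sum_{\va\ge k\one}f_{\va-k\one}\,
y_1^{\underline{a_1}}\cdots y_n^{\underline{a_n}}\,z^{-|\va|}\ \in K[\vy][[1/z]] .
\]
For $\vm\in\bN^n$, the coefficient of $\vx^\vm$ in $t^kG$ is $z^{|\vm|}\Phi_k(\vm)/\vm!$.
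So \eqref{eq:relG} says that
\[
\sum_{j,k}c_{j,k}(z,y_1-y_n,\dots,y_{n-1}-y_n)\,y_n^j\,\Phi_k(\vy)=0
\]
at every point of $\bN^n$.
The coefficient of each power of $z$ is a polynomial in $\vy$, so this is an identity in the domain
$K[\vy]((1/z))$.

Take $y_1-y_n,\dots,y_{n-1}-y_n,y_n$ as coordinates, and specialize the first $n-1$ of them.
We obtain $\sum\bar c_{j,k}(z)\,y_n^j\,\Phi_k(y_n\one)=0$, with $\bar c_{j,k}\in K[z]$ not all zero.
Evaluation at $y_n=0,1,2,\dots$ shows that
$\sum\bar c_{j,k}(z)\,\theta_t^jt^k\Delta(G)=0$ in $K[z][[t]]$.
It remains to specialize $z$, which turns $\Delta(G)$ into $\Delta(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:diag}, it is enough to exclude that the $\vartheta_n^jt^k\hf$, for $j\le N$ and
$k\le A$, are independent over $\Bbbk[\vT]$. Suppose that they are, and take $\varepsilon=1$.
Since $\tM[\xi]=\bigoplus_{l\ge0}\sigma_n^l\tM$, they are also independent over
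$\Bbbk[\vT,\sigma_n]=\Bbbk[\sigma_1,\dots,\sigma_n]$.
Since $\vartheta_n=\sigma_n+\xi$, they lie in the module generated by $X_{nA,N}$. Therefore
\[
\phi_n(nA,N)\ge(A+1)(N+1).
\]

Let $\kappa=R\delta_1\cdots\delta_n$ and $H=12n^2\kappa$.
We have $\kappa\ge8^{n-1}R\max_i\delta_i$, $|\vd|+n\le n\max_i\delta_i$, and $|\vr|\le nR$.
It follows that
\[
2n\,8^{n-1}R|\vd|\le2n^2\kappa\le H
\qquad\text{and}\qquad
|\vr||\vd|+n\le n^28^{1-n}\kappa\le n\kappa/4 .
\]
So Proposition~\ref{prop:dim} applies to $a=H+nA$. As $A=8\kappa$, it gives
\[
\dim_KX_{H+nA}\le\frac{R}{n!}\Bigl(H+\frac{33}{4}n\kappa\Bigr)^n
=\frac{RH^n}{n!}\Bigl(1+\frac{11}{16n}\Bigr)^n<\frac{2RH^n}{n!},
\]
because $11/16<\log2$.

Comparing with the volume of a simplex, we see that at least $H^n/(n!\,\delta_1\cdots\delta_n)$
points $\vu\in\bN^n$ satisfy $\vu\cdot\vdelta\le H$.
Each of them has $|\vu|\le H/\min_i\delta_i=3N$.
Lemma~\ref{lem:elim}, with $j=n$, $a=H+nA$, and $m=4N$, now yields
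\[
(A+1)(N+1)\,\frac{H^n}{n!\,\delta_1\cdots\delta_n}<(4N+1)\,\frac{2RH^n}{n!}.
\]
Hence $A+1<8\kappa=A$, which is absurd.
\end{proof}

\section{Bound for the minimal order}\label{sec:order}

When only one of the two sizes is to be minimized, no constant is lost.

\begin{theorem}\label{thm:order}
Let $f$, $d_i$, and $R$ be as in Definition~\ref{def:system}.
Then $\Delta(f)$ has a non-zero annihilator of order at most
\[
R\,\sum_{i=1}^n\,\prod_{j\ne i}(d_j+1).
\]
Its coefficients also satisfy a non-trivial linear recurrence with polynomial coefficients of order
at most $R\prod_{i}(d_i+1)$.
\end{theorem}

In this section, $\delta_i=d_i+1$ and $\rho_i=R\prod_{j\ne i}\delta_j$.
We shall bound by $\rho_i$ a rank attached to $x_i$, and then show that the corresponding rank for
$t=x_1\cdots x_n$ is at most the sum of these.
Let $\cM\subseteq\tM$ be the $\Bbbk$-span of the $\vx^\va\vth^\vb\hf$ with $\va\in\bZ^n$ and
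$\vb\in\bN^n$. It is a module over each of the commutative polynomial rings
$\Omega_i=\Bbbk[x_i,\ \vartheta_j\ (j\ne i)]$.

\begin{lemma}\label{lem:ranks}
\begin{enumerate}
\item For each $w\in\cM$, the elements $\vx^\va\vth^\vb w$ with $\va,\vb\in\{0,\dots,m\}^n$ span a
space of dimension $O(m^n)$ over $\Bbbk$.
\item The $\Omega_i$-module $\cM$ is torsion-free and has rank at most $\rho_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stable}, both $S_i$ and $S_i\vartheta_i$ map $\Bbbk X_a$ into
$\Bbbk X_{a+\delta_i}$. With $S=S_1\cdots S_n$, we get
\begin{equation}\label{eq:shift}
S^m\vx^\va\vth^\vb(\Bbbk X_{c})\subseteq\Bbbk X_{c+m(n+|\vdelta|)}
\qquad\text{for }\va,\vb\in\{0,\dots,m\}^n .
\end{equation}
In particular, any finite subset of $\cM$ is sent into some $\Bbbk X_{c}$ by a power of $tS$.
This semilinear bijection preserves ranks over $\Omega_i$, as well as the dimension in Point~1.
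Point~1 thus follows from~\eqref{eq:shift} and Proposition~\ref{prop:dim}.

For Point~2 we may assume that $i=n$.
Suppose that $\Bbbk X_{c}$ contains $\rho$ elements independent over $\Omega_n$.
Multiplying them by powers of $x_n$ shows that $\phi_{n-1}(a,0)\ge\rho\,(a-c)$, where we take
$\varepsilon=0$.
So, for $j=n-1$ and $m=0$, the sum in Lemma~\ref{lem:elim} is at least
$(\rho+o(1))\,a^n/(n!\,\delta_1\cdots\delta_{n-1})$ as $a\to\infty$.
Proposition~\ref{prop:dim} then gives $\rho\le\rho_n$.

Finally, let $q\in\Omega_n$ and $v\in\cM$ be non-zero. We may assume that both are polynomial in $z$
and $\vs$. Let $q^*$ be the part of $q$ of highest total degree, say $l$, in
$z,\vartheta_1,\dots,\vartheta_{n-1}$, and let $v^*z^{l'}$ be the leading term of $v$ in $z$.
The coefficient of $z^{l+l'}$ in $qv$ is $v^*$ multiplied by the polynomial obtained from $q^*$ by
the substitutions $z\mapsto1$ and $\vartheta_j\mapsto x_j$.
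This polynomial is non-zero, and $K[\vs]\otimes_KM$ is free over $K(\vx)[\vs]$. Hence $qv\ne0$.
\end{proof}

The next lemma says that, once $x_i$ is a scalar, the operator $\vartheta_i$ does not affect the
leading term of the growth.
Its proof combines a lattice argument modelled on~\cite[\S11]{Katz} with the translation of poles
familiar from difference systems~\cite{Sabbah}.
A \emph{lattice} over a discrete valuation ring is a finitely generated submodule that spans the
ambient space.

\begin{lemma}\label{lem:growth}
For each finite set $Y\subseteq\cM$, the rank of $\{\vth^\vb w:|\vb|\le N,\ w\in Y\}$ over
$\Bbbk[x_i]$ is at most $\rho_iN^{n-1}/(n-1)!+O(N^{n-2})$.
\end{lemma}

\begin{proof}
Assume that $i=n$. Write $\partial=\vartheta_n$, and $y_j=\vartheta_j$ for $j<n$.
Let $F=\Bbbk(x_n)(\vy)$ be the fraction field of $\Omega_n$.
By Lemma~\ref{lem:ranks}, $\cM$ embeds into $\cN=F\otimes_{\Omega_n}\cM$, which has dimension
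$\rho\le\rho_n$.
The operator $\partial$ makes $\cN$ a differential module over $F$ with the derivation $x_nD_n$,
which we also denote by $\partial$.
For $j<n$, the variable $x_j$ acts bijectively on $\cN$, commutes with $\partial$, and satisfies
$x_jc(\vy)=c(\vy-\ve_j)x_j$ for $c\in F$.

Over a field of characteristic zero with a non-zero derivation, every finite-dimensional
differential module has a cyclic vector~\cite[Lemme~II.1.3]{Deligne}.
So there are a basis $v,\partial v,\dots,\partial^{\rho-1}v$ of $\cN$ and an equation
\[
\partial^\rho v+c_1\partial^{\rho-1}v+\dots+c_\rho v=0,\qquad c_l\in F .
\]
We show that, for $w\in Y$, the coordinates of $\partial^lw$ in this basis have degree at most
$l+O(1)$ and a common denominator independent of $l$.
Here $\deg$ is the total degree in $\vy$ of the numerator minus that of the denominator.
The lemma follows: after multiplication by this denominator, all the $\vth^\vb w$ lie in
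$(\Bbbk(x_n)[\vy]_{\le N+O(1)})^\rho$.

\smallskip\noindent\emph{Degrees.}
Let $\mu=\max_l\deg(c_l)/l$, and suppose that $\mu>1$.
Adjoin to $F$ an element $\omega$ with $\omega^{\rho!}=y_1$ and $\partial\omega=0$, and extend the
degree by $\deg\omega=1/\rho!$. The derivation does not increase degrees.
The elements of degree at most $0$ form a discrete valuation ring $\cO$ with uniformizer
$1/\omega$. Let $\eta$ be the power of $\omega$ of degree $\mu$.

If an $\cO$-lattice $\cL$ of $F(\omega)\otimes_F\cN$ is stable under $\eta^{-1}\partial$, then this
operator is $\cO$-linear on $\cL/\eta^{-1}\cL$.
So it has a characteristic polynomial over $\cO/\eta^{-1}\cO$.
This polynomial does not depend on $\cL$.
Indeed, by the theory of elementary divisors, two lattices have bases of the form $(v_l)$ and
$(\omega^{a_l}v_l)$, and the matrices of $\eta^{-1}\partial$ in these bases are conjugate because
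$\partial\omega=0$.

Apply this to the two stable lattices with bases $((\eta^{-1}\partial)^lv)_{l<\rho}$ and
$((\eta^{-1}\partial)^lx_jv)_{l<\rho}$.
The characteristic polynomials have the coefficients $\eta^{-l}c_l(\vy)$ and
$\eta^{-l}c_l(\vy-\ve_j)$. Hence
\[
\deg\bigl(c_l(\vy)-c_l(\vy-\ve_j)\bigr)\le\mu l-\mu\qquad\text{for all $l$ and all $j<n$}.
\]
Choose $l$ with $\deg c_l=\mu l$.
The leading homogeneous part of $c_l$ has non-zero degree, so its derivative with respect to some
$y_j$ is non-zero. For this $j$, the left-hand side equals $\mu l-1$, which contradicts $\mu>1$.
Thus $\deg c_l\le l$ for all $l$.
Consequently, $\partial$ increases by at most $1$ the weight $\max_l(l+\deg u_l)$ of a vector
$\sum_{l<\rho}u_l\partial^lv$. This proves the claim on degrees.

\smallskip\noindent\emph{Denominators.}
For an irreducible $q\in\Bbbk(x_n)[\vy]$, let $\cO_q$ be the local ring at $q$.
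Call $w\in\cN$ \emph{regular at $q$} if the coordinates of the $\partial^lw$ have poles of bounded
order along $q$.
These coordinates have no pole at all unless $q$ divides the denominator of some $c_l$ or of some
coordinate of $w$. So it suffices to show that every $w\in\cM$ is regular at every $q$.

Fix $q$, and a variable $y_j$ that occurs in it.
The translates $q(\vy+h\ve_j)$, $h\in\bZ$, are pairwise non-associate, and $x_j^hw$ is regular at $q$
if and only if $w$ is regular at $q(\vy+h\ve_j)$.
So, for each $w\in\cN$, the element $x_j^hw$ is regular at $q$ when $|h|$ is large.
In particular, the derivatives of a suitable $x_j^hv$ generate a $\partial$-stable $\cO_q$-lattice
$\cL$. If $q$ divides $\partial q$, then all the lattices $q^{-m}\cL$ are stable and we are done.

Otherwise, $\partial$ increases by exactly $1$ the pole order, relative to $\cL$, of any element
outside $\cL$. The elements regular at $q$ are then exactly those of $\cL$.
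Suppose that $w\in\cM\setminus\cL$, and choose $h\ge1$ such that $x_j^{hk}w\in\cL$ for all integers
$k\ne0$.
Let $F_0\subseteq\cO_q$ be the field generated over $\Bbbk$ by the $n-1$ variables $x_n$ and
$y_{j'}$, $j'\ne j$. It commutes with $x_j$.
The $\partial^lw$ have distinct pole orders, so they are $F_0$-independent modulo $\cL$.
It follows that all the $x_j^{hk}\partial^lw$, for $k,l\in\bN$, are $F_0$-independent: multiplying a
relation by $x_j^{-hk}$ and reducing modulo $\cL$ isolates its terms of index $k$.
Taking $k,l\le m$ and multiplying by the monomials of degree at most $m$ in each variable of $F_0$,
we get $(m+1)^{n+1}$ elements independent over $\Bbbk$.
This contradicts Point~1 of Lemma~\ref{lem:ranks}.
\end{proof}

We also use the existence of multigraded Hilbert polynomials (see for instance~\cite{HHRT}).
Let a commutative polynomial ring over a field be multigraded so that the degree of each variable is
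a unit vector. Then the Hilbert function of any finitely generated graded module agrees with a
polynomial when all its arguments are large enough.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Put $x_0=t$. For $\vA=(A_0,\dots,A_n)$, let $V(\vA,N)$ be the $\Bbbk$-span of the elements
\[
x_0^{a_0}x_1^{a_1}\cdots x_n^{a_n}\,\vth^\vb\hf,\qquad0\le a_i\le A_i,\quad|\vb|\le N,
\]
and let $h(\vA,N)$ be its dimension.
The quotients $V(\vA,N)/V(\vA,N-1)$ are the components of a cyclic module over a multigraded
commutative polynomial ring.
This ring has two variables for each $A_i$, acting as the inclusion and as $x_i$, and $n$ variables
for $N$, acting as the $\vartheta_j$.
Adjoining one more variable for $N$ produces a module with Hilbert function $h$.
So $h$ is a polynomial for large arguments, of total degree at most $n$ by Lemma~\ref{lem:ranks}.
As a polynomial in $N$, it has the form
\[
h(\vA,N)=\alpha N^n+\Bigl(\beta+\sum_{i=0}^n\gamma_iA_i\Bigr)\frac{N^{n-1}}{(n-1)!}
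+\text{terms of lower degree in $N$},
\]
where $\alpha$, $\beta$, and the $\gamma_i$ are constants.

When $A_i\to\infty$ and the other arguments are fixed, $h/A_i$ tends to the rank of $V(\vA,N)$ over
$\Bbbk[x_i]$, which does not depend on $A_i$.
The space $V(\vA,N)$ is also spanned by the $\vth^\vb x_0^{a_0}\cdots x_n^{a_n}\hf$.
So Lemma~\ref{lem:growth} gives $\gamma_i\le\rho_i$ for $1\le i\le n$.
Since $x_0=x_1\cdots x_n$, we have
\[
V(A_0+1,A_1,\dots,A_n,N)\subseteq V(A_0,A_1+1,\dots,A_n+1,N).
\]
Letting $N\to\infty$, we find
$\gamma_0\le\gamma_1+\dots+\gamma_n\le\rho$, where $\rho=\rho_1+\dots+\rho_n$.

If $\hf,\vartheta_n\hf,\dots,\vartheta_n^\rho\hf$ were independent over $\Bbbk[t,\vT]$, then
$V(\vA,N)$ would have rank at least $(\rho+1)\binom{N-\rho+n-1}{n-1}$ over $\Bbbk[t]$, and
$\gamma_0$ would be at least $\rho+1$. So they are dependent.
As $t^k\vartheta_n^j=(\vartheta_n-k)^jt^k$, Lemma~\ref{lem:diag} applies with $N=\rho$ and some $A$.
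This proves the first assertion.

For the second one, let $\kappa=R\delta_1\cdots\delta_n$ and $\varepsilon=0$.
If $\hf,t\hf,\dots,t^\kappa\hf$ were independent over $\Bbbk[\vth]=\Bbbk[\vT,\vartheta_n]$, then
Lemma~\ref{lem:elim} would give
\[
(\kappa+1)\cdot\#\{\vu\in\bN^n:\vu\cdot\vdelta\le a-n\kappa\}\le\dim_KX_a .
\]
This contradicts Proposition~\ref{prop:dim} as $a\to\infty$.
So Lemma~\ref{lem:diag} applies with $A=\kappa$ and some $N$.
\end{proof}

\begin{example}
Both bounds of Theorem~\ref{thm:order} are attained for every $n$.
Let the $\delta_i$ be pairwise coprime with product $\kappa$, and let
$f=\exp(x_1^{\delta_1}+\dots+x_n^{\delta_n})$, so that $r_i=1$ and $d_i=\delta_i-1$.
Then $\Delta(f)=\sum_mu_mt^{\kappa m}$ with $u_m=1/\prod_i(\kappa m/\delta_i)!$.
Because of the gaps, any recurrence for the coefficients of $\Delta(f)$ has order at least $\kappa$.
Moreover, $u_{m-1}/u_m$ grows like $m^\rho$, with $\rho=\sum_i\kappa/\delta_i$.
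An annihilator of order $N$ yields a non-trivial recurrence for $(u_m)$ with coefficients of degree
at most $N$. Two of its terms must have the same order of growth, so $N\ge\rho$.
\end{example}

\section{Lower bounds}\label{sec:lower}

We now show that the dependence on the orders $r_i$ cannot be improved either.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $r_1,\dots,r_n\ge1$, and let $R=r_1\cdots r_n$.
Let $\lambda_{i,j}\in\bC$, for $1\le j\le r_i$, be algebraically independent over $\bQ$, and put
\[
Q=1-x_1^d-\dots-x_n^d,\qquad f=\frac1Q\prod_{i=1}^n\sum_{j=1}^{r_i}e^{\lambda_{i,j}x_i}.
\]
This series is annihilated by the operators $L_i=\bigl(\prod_j(D_i-\lambda_{i,j})\bigr)Q$, of order
$r_i$ and degree $d$.
Every non-zero annihilator $P\in\bC[t]\langle D_t\rangle$ of $\Delta(f)$ satisfies
\[
\ord(P)\ge nR\,(1+d+\dots+d^{n-1})\qquad\text{and}\qquad\deg(P)\ge R\,d^n .
\]
\end{theorem}

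The coefficient of $t^m$ in $\Delta(f)$ is a polynomial $a_m(\vlambda)$ over $\bQ$ in the
$\lambda_{i,j}$, which we regard as indeterminates from now on.
We let them grow with $m$.
This leads to critical point equations of the kind used for coefficient asymptotics~\cite{PWM}, and
each choice of one exponential per variable will contribute its own factors to the symbol of $P$.

\begin{lemma}\label{lem:ratio}
Let $x_1,\dots,x_n>0$ and $\nu\ge0$ be real numbers with $Q(\vx)\ge0$, $\nu Q(\vx)=0$, and
$\nu x_i^d<1$ for all $i$.
Put $\mu_{i,1}=(1-\nu x_i^d)/x_i$, and let $0<\mu_{i,j}<\mu_{i,1}$ for $j>1$.
Then, for each $h\in\bN$,
\[
\lim_{m\to\infty}\frac{a_{m-h}(m\vmu)}{a_m(m\vmu)}=(x_1\cdots x_n)^h .
\]
\end{lemma}

\begin{proof}
The number $a_m(m\vmu)$ is the sum of the $O(m^n)$ positive terms
\[
\frac{|\vk|!}{\vk!}\prod_{i=1}^n\frac{(m\mu_{i,j_i})^{b_i}}{b_i!},
\qquad1\le j_i\le r_i,\quad\vk\in\bN^n,\quad\vb=m\one-d\vk\in\bN^n .
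\]
Put $\valpha=\vk/m$ and $\vbeta=\vb/m=\one-d\valpha$.
By Stirling's formula, such a term equals $\exp(m\Lambda_\vj(\valpha)+O(\log m))$ uniformly, where
\[
\Lambda_\vj(\valpha)=\sum_i\alpha_i\log\frac{|\valpha|}{\alpha_i}
+\sum_i\beta_i\Bigl(1+\log\frac{\mu_{i,j_i}}{\beta_i}\Bigr)
\]
extends continuously to $[0,1/d]^n$.
Since $\sum_ix_i^d\le1$, the concavity of the logarithm bounds the first sum by
$-d\sum_i\alpha_i\log x_i$.
Also, $\beta(1+\log(\mu/\beta))\le\mu x-\beta\log x$, with equality only for $\beta=\mu x$. Thus
\[
\Lambda_\vj(\valpha)\le\sum_i(\mu_{i,j_i}x_i-\log x_i)\le\sum_i(\mu_{i,1}x_i-\log x_i).
\]
Equality throughout requires $\vj=\one$ and $\beta_i=\mu_{i,1}x_i$, that is,
$\alpha_i=\nu x_i^d/d$. It does hold at this point, because $\nu Q(\vx)=0$.
So the terms with $\vj\ne\one$, or with $\valpha$ outside a fixed neighbourhood of this point, make
up an exponentially small part of the sum.

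To obtain $a_{m-h}(m\vmu)$, one multiplies each term by
$\prod_ib_i^{\underline h}/(m\mu_{i,j_i})^h$.
This factor is bounded and equals $\prod_i(\beta_i/\mu_{i,j_i})^h+O(1/m)$. The lemma follows.
\end{proof}

Write $\lambda_i=\lambda_{i,1}$, and consider the equations
\begin{equation}\label{eq:crit}
\lambda_ix_i+\nu x_i^d=y\quad(1\le i\le n),\qquad t=x_1\cdots x_n,\qquad\xi=y/t .
\end{equation}
They define $\lambda_1,\dots,\lambda_n,t,\xi$ as rational functions of $\vx,\nu,y$.

\begin{lemma}\label{lem:psi}
On the irreducible hypersurface $Q(\vx)=0$ of the space with coordinates $\vx,\nu,y$, the ideal of
relations between $\lambda_1,\dots,\lambda_n,t,\xi$ is generated by one irreducible polynomial
$\Psi$. It involves every $\lambda_i$, and
\[
\deg_\xi\Psi\ge n(d+\dots+d^{n-1}),\qquad\deg_t\Psi\ge d^n .
\]
\end{lemma}

\begin{proof}
Let $F_0=\bC(\lambda_1,\dots,\lambda_n)$ be a field of rational functions.
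We solve the system $\lambda_ix_i+\nu x_i^d=y$, $Q(\vx)=0$ for $\vx$ and $\nu$ in the field of
Puiseux series in $y$ over $\overline{F_0}$.

Given a solution, let $I$ be the set of indices at which $\val x_i$ is minimal.
This minimum is at most $0$, because $\sum_ix_i^d=1$.
For $i\in I$, the series $\nu x_i^{d-1}=-\lambda_i+y/x_i$ has leading term $-\lambda_i$.
So the leading coefficients of these $x_i$ are $u\eta_i$, with $\eta_i^{d-1}=\lambda_i$ and a common
factor $u$.
The $\eta_i$ are algebraically independent over $\bC$, so $\sum_{i\in I}\eta_i^d\ne0$.
Hence the minimal valuation is $0$, and at $y=0$ the solution reduces to
\[
x_i=u\eta_i\ \ (i\in I),\qquad x_i=0\ \ (i\notin I),\qquad\nu=-u^{1-d},
\qquad\text{where }u^d\sum_{i\in I}\eta_i^d=1 .
\]
For each non-empty $I$ there are $d(d-1)^{|I|-1}$ such points.

The Jacobian matrix of the system is invertible at these points.
Indeed, a kernel vector $(\dot\vx,\dot\nu)$ has $\dot x_i=0$ for $i\notin I$ and
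$(d-1)\nu\dot x_i=-x_i\dot\nu$ for $i\in I$, and then $\sum_ix_i^{d-1}\dot x_i=0$ forces
$\dot\nu=0$.
So each point lifts to exactly one solution.
This solution has $x_i=y/\lambda_i+\cdots$ for $i\notin I$, whence $\val t=n-|I|$.

Let $F$ be the function field of the hypersurface.
Each solution generates a field of transcendence degree $n+1$ over $\bC$, so it is a generic point
of the hypersurface.
Thus $F$ is a finite extension of $F_0(y)$, and the solutions are its $F_0(y)$-embeddings into the
Puiseux field. Those with $I=\{i\}$ give
\begin{equation}\label{eq:branch}
t=\frac{\zeta\lambda_i}{\lambda_1\cdots\lambda_n}\,y^{n-1}+\cdots,\qquad\zeta^d=1,
\end{equation}
and each of these values of $t$ comes from a single embedding.
Therefore $F=F_0(y,t)=F_0(t,\xi)$.
This provides $\Psi$, with $\deg_\xi\Psi=[F:F_0(t)]$ and $\deg_t\Psi=[F:F_0(\xi)]$.
If $\Psi$ were free of $\lambda_j$, all coefficients in~\eqref{eq:branch} would be algebraic over the
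field generated by the other parameters, which is false for $i\ne j$.

The degree $[F:F_0(t)]$ is the number of zeros of $t$.
Counting only those above $y=0$, we find
\[
[F:F_0(t)]\ge\sum_{k=1}^n\binom nk\,d(d-1)^{k-1}(n-k)=n(d+\dots+d^{n-1}).
\]
Above $y=\infty$, put $\nu=y\nu'$. The system becomes $\lambda_ix_i/y+\nu'x_i^d=1$, $Q(\vx)=0$.
At $1/y=0$ it has the $d^n$ solutions $x_i^d=1/n$, $\nu'=n$, at which the Jacobian matrix is again
invertible. Each lifts to a branch on which $\xi=y/t$ has a pole.
Hence $[F:F_0(\xi)]\ge d^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The series $\Delta(f)$ has coefficients in $\bQ[\vlambda]$.
Take a non-zero component of $P$ in a basis of $\bC$ over $\bQ(\vlambda)$, and clear denominators.
This increases neither order nor degree, so we may assume that
$P=\sum p_{j,k}(\vlambda)\,t^kD_t^j$ with $p_{j,k}\in\bQ[\vlambda]$.
Let $N=\ord(P)$. Let $\bar P(\vlambda,t,\xi)\ne0$ be the part of $\sum p_{j,k}t^k\xi^j$ of highest
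total degree, say $w$, in $\vlambda$ and $\xi$.
For large $m$, the coefficient of $t^{m-N}$ in $P\,\Delta(f)$ is
\[
\sum_{j,k}p_{j,k}(\vlambda)\,(m-N-k+j)^{\underline j}\;a_{m-N-k+j}(\vlambda)=0 .
\]
Substitute $\vlambda=m\vmu$ as in Lemma~\ref{lem:ratio}, divide by $m^wa_m(m\vmu)$, and let
$m\to\infty$. We obtain $\bar P(\vmu,t,1/t)=0$ for $t=x_1\cdots x_n$.
By homogeneity, $\bar P(y\vmu,t,y/t)=0$ for all $y$.

The point $(\vx,y\nu,y)$ satisfies~\eqref{eq:crit} with $\lambda_i=y\mu_{i,1}$.
The points obtained in this way are Zariski dense both in the hyperplane $\nu=0$ and in the
hypersurface $Q(\vx)=0$, and the $\mu_{i,j}$ with $j>1$ vary freely in intervals.
So $\bar P$ vanishes under the substitution~\eqref{eq:crit} on both of these varieties, identically
in the remaining parameters. It is therefore divisible by the two irreducible polynomials
\[
\Psi_0=t^{n-1}\xi^n-\lambda_1\cdots\lambda_n\qquad\text{and}\qquad\Psi .
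\]
They are not proportional, because their degrees in $\xi$ differ.

For each $i$, the series $f$ is symmetric in the $\lambda_{i,j}$.
So the same conclusion holds with $(\lambda_1,\dots,\lambda_n)$ replaced by any of the $R$ tuples
$(\lambda_{1,j_1},\dots,\lambda_{n,j_n})$.
Both $\Psi_0$ and $\Psi$ involve all their $n$ parameters, so different tuples give different
factors. Hence $\bar P$ is divisible by the product of these $2R$ polynomials, and
\[
\ord(P)\ge\deg_\xi\bar P\ge R\,(n+\deg_\xi\Psi),\qquad
\deg(P)\ge\deg_t\bar P\ge R\deg_t\Psi .
\]
Lemma~\ref{lem:psi} completes the proof.
\end{proof}

\begin{remark}
For $n=2$, Theorems~\ref{thm:order} and~\ref{thm:lower} show that the diagonal of this series has
minimal order exactly $2r_1r_2(d+1)$.
For $n\ge3$, the two sides of~\eqref{eq:sharp} have the same leading term in $d$, but we have not
determined the lower-order terms of $\rho(n,r,d)$.
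\end{remark}

\end{document}
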